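\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bdd}{\operatorname{Bdd}}
\newcommand{\Prob}{\operatorname{Prob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic actions and the Mautner phenomenon]{Hyperbolic actions of higher-rank lattices\\ via the Mautner phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Caprace, Furman and Sisto proved that every coarsely minimal action of an irreducible higher-rank lattice on a hyperbolic space is equivalent to its action on the symmetric space of a rank-one factor. We give a short proof. For actions of general type, the only inputs from ergodic theory are Furstenberg's lemma and Moore's theorem.
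\end{abstract}

\maketitle

\section{Introduction}

Why does a higher-rank lattice acting on a hyperbolic space see nothing of the ambient Lie group but one rank-one factor? That it does so is a theorem of Bader, Caprace, Furman and Sisto \cite{BCFS}, extending work of Haettel \cite{Haettel} on groups without rank-one factors. We prove this theorem by showing that a wall of the split torus moves the induced action by a bounded amount, and then applying Mautner's argument. Simple groups and products are treated together, as are uniform and non-uniform lattices.

\subsection{The actions under consideration}

All actions on metric spaces are isometric. Hyperbolic spaces are geodesic, but need not be proper or separable. An action on a hyperbolic space $X$ is of \emph{general type} if it has a loxodromic element and no finite orbit in the Gromov boundary $\partial X$. The classification concerns \emph{coarsely minimal} actions, which are, roughly, those that are neither bounded nor parabolic and have no smaller invariant quasi-convex set. Two actions are \emph{equivalent} if they are related by an equivariant quasi-isometry, whose values may be bounded sets. Both notions come from \cite{BCFS}; see Definitions~\ref{def:minimal} and~\ref{def:equivalent}.

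\subsection{The rigidity theorem}

We allow a simple Lie group to have finitely many components, and its identity component to have finite center. A lattice in $G_1\times\dots\times G_N$ is \emph{irreducible} if its image in each proper subproduct has closure of finite index; for $N=1$ this is no condition. We write $(X_i,d_i)$ for the symmetric space of $G_i$, on which the product acts through the projection $\pr_i$, and $x_i$ for a base point in $X_i$.

\begin{theorem}[Bader--Caprace--Furman--Sisto]\label{T:main}
Let $G=G_1\times\dots\times G_N$ be a product of simple Lie groups, of which $G_1,\dots,G_n$ have real rank one and the others have real rank at least two. Suppose that $n\ge2$ or $N>n$, and let $\Gamma<G$ be an irreducible lattice.

Then each coarsely minimal action of $\Gamma$ on a hyperbolic space is equivalent to the action of $\Gamma$ on $X_i$ for some $1\le i\le n$.
\end{theorem}

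We deduce it from the following statement about orbits.

\begin{theorem}\label{T:orbit}
Let $\Gamma<G$ be as in Theorem~\ref{T:main}. For every action of general type of $\Gamma$ on a hyperbolic space $(X,d)$ with base point $o$, there are $1\le i\le n$ and $c>0$ such that
\[
\sup_{\gamma\in\Gamma}\big|\,d(o,\gamma o)-c\cdot d_i(x_i,\gamma x_i)\,\big|<\infty .
\]
\end{theorem}

\subsection{Earlier work}

Actions on trees were studied by Margulis \cite{Margulis-amalgam}. Haettel's proof uses induction to $G$, median spaces and random walks. The proof in \cite{BCFS} uses the boundary theory of Bader and Furman \cite{BF}. It realizes the flag manifold of $G$ as a Poisson boundary of $\Gamma$ by discretizing Brownian motion, and establishes a property called coarse metric ergodicity. From this it obtains a boundary map into $\partial X$ with strong uniqueness properties, which it analyzes by a Weyl group argument and by estimates on Radon--Nikodym derivatives. For related uses of boundary theory, see \cite{GHL} on cocycles and \cite{Derimay} on lattices of buildings.

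The proof below needs none of these steps, but it does rest on earlier ideas. Horofunctions are used to compensate for non-properness in \cite{MT} and \cite{BCFS}. The alternative between measures carried by two boundary points and measures that have a center is familiar from the work of Adams \cite{Adams}, and centers of triples also play a main role in \cite{BCFS}. Moving a boundary map by the centralizer of a singular torus is a device from Margulis' proof of superrigidity (see \cite[\S5.1]{Zimmer}). Lemma~\ref{L:mautner} is a coarse form of Mautner's lemma \cite{Mautner}, whose exact form is used by Bader and Gelander \cite{BG} to obtain metric ergodicity. Finally, the concluding steps in Section~\ref{sec:classification} follow \cite[\S4]{BCFS}, except that we keep track of the multiplicative constant.

\subsection{Outline of the proof}

Let $A<P<G$ be a maximal split torus and a minimal parabolic subgroup. Each root $\alpha$ defines a wall $A_\alpha<A$, and higher rank means that the walls are non-trivial. The proof turns on one object: a set $E\subset G$ of positive measure which is right-invariant under a wall, and such that the elements $\gamma\in\Gamma$ with $\gamma E\cap E\ne\varnothing$ move $o$ by a bounded amount.

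In Section~\ref{sec:mautner} we show that such a set forces $d(o,\gamma o)$ to be bounded, or else dominated by the displacement of $\gamma$ in a rank-one factor. This holds for actions on any metric space.

In Section~\ref{sec:boundary} we find $E$. Furstenberg's lemma attaches to each $g\in G$ a measure $\mu_g$ on a compactification of the orbit. Write the reflection in $A_\alpha$ as $r^6$, where $r$ commutes with $A_\alpha$, and average $\mu_g,\mu_{gr},\mu_{gr^2},\mu_{gr^3}$. If the average has a center, we let $E$ be the set of $g$ for which this center is near $o$. Otherwise the average is carried by two boundary points. A two-point set has only three non-empty subsets, so two of the four measures charge the same points, and it follows that these points are invariant under $r^6$. This cannot happen for every $\alpha$, since $P$ and the reflections generate $G$.

Section~\ref{sec:classification} derives the two theorems.

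\begin{remark}
As in \cite{BCFS}, actions with a loxodromic element and a finite orbit at infinity are excluded by the Burger--Monod theorem on quasimorphisms. This is our only use of that theorem, and Theorem~\ref{T:orbit} does not depend on it. It is itself a special case of Theorem~\ref{T:main}, since an unbounded quasimorphism gives a cobounded action on a quasi-line \cite{ABO}.
\end{remark}

\section{A coarse Mautner phenomenon}\label{sec:mautner}

In this section and the next, $\Gamma<G$ is as in Theorem~\ref{T:main} and $G$ is connected.

\subsection{Notation and classical facts}

Fix an Iwasawa decomposition of $G$, with maximal compact subgroup $K$, split torus $A$ and associated minimal parabolic subgroup $P\supset A$. We take $x_i$ to be the point of $X_i$ fixed by $K$, and put $\ell_i(g)=d_i(x_i,gx_i)$. For a restricted root $\alpha$, let $\frg_\alpha\subset\frg$ be its root space and $A_\alpha=\exp(\ker\alpha)$ its \emph{wall}. Since $\dim A\ge2$, we have $A_\alpha\ne\{1\}$. We use the following structure theory \cite[Proposition~6.52, Theorems~6.57, 7.39 and 7.40]{Knapp}.
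\begin{enumerate}
\item[(L1)] $G=KAK$.
\item[(L2)] For each root $\alpha$ there is $Y_\alpha\in\frg_\alpha+\frg_{-\alpha}$ such that $w_\alpha=\exp Y_\alpha$ lies in $K$ and acts on $A$, by conjugation, as the reflection in $A_\alpha$. Note that $\exp(\bbR Y_\alpha)$ commutes with $A_\alpha$.
\item[(L3)] By the Bruhat decomposition, $P$ and the elements $w_\alpha$ generate $G$ as an abstract group.
\end{enumerate}
Let $m$ denote both the invariant probability measure on $\Gamma\backslash G$ and the corresponding bi-invariant Haar measure on $G$.

\begin{theorem}[Moore; {\cite[Theorem~2.2.6]{Zimmer}}]\label{T:moore}
Every element $a\neq1$ of $A$ acts ergodically on $(\Gamma\backslash G,m)$.
\end{theorem}

\begin{theorem}[Furstenberg; {\cite[4.3.7 and 4.3.9]{Zimmer}}]\label{T:furstenberg}
If $\Gamma$ acts by homeomorphisms on a non-empty compact metrizable space $Z$, then there is a $\Gamma$-equivariant Borel map from a $\Gamma$-invariant conull Borel subset of $G/P$ to $\Prob(Z)$.
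\end{theorem}

\subsection{Sets with bounded returns}

Let $\Gamma$ act on a metric space $(X,d)$. Fix $o\in X$ and put $\ell(\gamma)=d(o,\gamma o)$.

\begin{definition}
A set $E\subset G$ has \emph{bounded returns} if $\ell$ is bounded on $\{\gamma\in\Gamma\mid\gamma E\cap E\ne\varnothing\}$.
\end{definition}

\begin{example}
Let $X=X_i$ with $i\le n$, and let $\alpha$ be a root of $G_i$. The preimage under $\pr_i$ of a compact set has bounded returns and is right-invariant under $A_\alpha$.
\end{example}

\begin{theorem}\label{T:upper}
Let $\alpha$ be a root of the factor $G_i$. Suppose that some Borel set $E\subset G$ of positive measure has bounded returns and satisfies $EA_\alpha=E$.
\begin{enumerate}
\item[(i)] If $G_i$ has rank at least two, then $\ell$ is bounded.
\item[(ii)] If $G_i$ has rank one, then $\ell\le L(\ell_i+1)$ on $\Gamma$, for some constant $L$.
\end{enumerate}
\end{theorem}

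We prove this by comparing $\ell$ with a length function on $G$. Let $C$ bound $\ell$ on the returns of $E$. By Moore's theorem $\Gamma E$ is conull. Choose a Borel set $F\subset E$ such that $\Gamma E$ is the disjoint union of the sets $\gamma F$. (Enumerate $\Gamma$, and move each point of a Borel fundamental domain for $\Gamma E$ by the first element that takes it into $E$.) Then $m(F)=1$. Define $f\colon\Gamma E\to X$ by $f=\gamma o$ on $\gamma F$. For $s\in G$, the function
\[
D_s(g)=d\big(f(g),f(gs)\big)
\]
is defined almost everywhere and descends to $\Gamma\backslash G$. Let $\|s\|\in[0,\infty]$ be its essential supremum. Then
\begin{equation}\label{eq:norm}
\|st\|\le\|s\|+\|t\|,\qquad \|s^{-1}\|=\|s\|,\qquad \|a\|\le C\quad\text{for } a\in A_\alpha .
\end{equation}
The first two relations hold because right translations preserve $m$. For the third, let $g\in F$. Then $ga\in E\cap\gamma F$ for some $\gamma$, so $D_a(g)=\ell(\gamma)\le C$.

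\subsection{The length function on $G$}

\begin{lemma}\label{L:mautner}
The function $\|\cdot\|$ is bounded on compact subsets of $G$.
\end{lemma}

\begin{proof}
Let $\epsilon(s)$ be the measure of $\{D_s\ne0\}$ in $\Gamma\backslash G$. Since $D_s$ vanishes on $F\cap Fs^{-1}$, we have $\epsilon(s)\le m(F\setminus Fs^{-1})$. So $\epsilon(s)\to0$ as $s\to1$, by continuity of translations in $L^1(G)$.

Fix $a\ne1$ in $A_\alpha$. For $s\in G$ and $k\in\bbZ$, put $s_k=a^{-k}sa^k$ and $\Omega_s=\{D_s>2C\}\subset\Gamma\backslash G$. As $s=a^ks_ka^{-k}$ and $\|a^{\pm k}\|\le C$, the triangle inequality gives $D_s(g)\le D_{s_k}(ga^k)+2C$ almost everywhere. Hence, up to a null set,
\begin{equation}\label{eq:mautner}
\Omega_s\,a^k\subset\{D_{s_k}\ne0\}.
\end{equation}

Write $\frg=\frg^-\oplus\frg^0\oplus\frg^+$, where $\Ad(a)$ has eigenvalues $<1$, $=1$ and $>1$ on the respective summands. If $s\in\exp\frg^\pm$, then $s_k\to1$ as $k\to\pm\infty$, so $\Omega_s$ is null by \eqref{eq:mautner}. If $s\in\exp\frg^0$, then $s_k=s$, so the $a$-invariant set $\bigcup_k\Omega_sa^k$ has measure at most $\epsilon(s)$. When $\epsilon(s)<1$, this set is null by Moore's theorem.

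Thus $\|\cdot\|\le2C$ on $\exp\frg^\pm$, and on $\exp\frg^0$ near $1$. By the inverse function theorem, $\|\cdot\|\le6C$ on a neighborhood $U$ of $1$ in $G$. Since $G$ is connected, every compact set lies in a power of $U$.
\end{proof}

\begin{lemma}\label{L:compare}
There is a constant $C'$ with $\ell(\gamma)\le\|\gamma\|+C'$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Fix a compact set $B\subset F$ of positive measure. Given $\gamma$, we have
\[
\int_G m(B\cap\gamma Bs^{-1})\,dm(s)=m(B)^2>0,
\]
so $B\cap\gamma Bs^{-1}$ has positive measure for some $s$. On this set $D_s=\ell(\gamma)$. Since $s\in B^{-1}\gamma B$, we get $\ell(\gamma)\le\|s\|\le\|\gamma\|+2\sup_{b\in B}\|b\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:upper}}

By Lemma~\ref{L:compare} it suffices to estimate $\|\cdot\|$, which we know to be bounded on $K$ and on $A_\alpha$.

(i) The root system of $G_i$ is irreducible of rank at least two, so it has a root $\beta$ which is neither proportional nor orthogonal to $\alpha$. Then $A_\alpha$ and $w_\beta A_\alpha w_\beta^{-1}$ are distinct hyperplanes in $A$, and their product is $A$. By (L1) we have $G=KA_\alpha KA_\alpha K$, so $\|\cdot\|$ is bounded.

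(ii) Now $A_\alpha$ acts trivially on $X_i$, and $A=\{h_t\}\times A_\alpha$ for a one-parameter subgroup $\{h_t\}<G_i$ with $\ell_i(h_t)=|t|$. By (L1), each $g\in G$ lies in $Kh_tA_\alpha K$ for some $t$, and then $\ell_i(g)=|t|$. It remains to note that $\|h_t\|\le(|t|+1)\sup_{|u|\le1}\|h_u\|$. \qed

\section{Boundary measures}\label{sec:boundary}

From now on $X$ is hyperbolic. In this section we prove the following.

\begin{theorem}\label{T:wall}
Suppose that $\Gamma$ has no finite orbit in $\partial X$. Then there are a root $\alpha$ and a Borel set $E\subset G$ of positive measure which has bounded returns and satisfies $EA_\alpha=E$.
\end{theorem}

\subsection{Compactifying an orbit}

Write $(x|y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$, and fix $\delta$ such that $(x|x')_p\ge\min\{(x|y)_p,(y|x')_p\}-\delta$ for all $p,x,x',y\in X$. Recall that a sequence $(y_k)$ converges to a point of $\partial X$ if $(y_j|y_k)_o\to\infty$, and that two such sequences $(y_k)$, $(y'_k)$ have the same limit exactly when $(y_k|y'_k)_o\to\infty$.

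Let $V=\Gamma o$, a countable set. Send $x\in V$ to the family of numbers $(x|q)_p$, where $p,q\in V$, and let $Z$ be the closure of the image in $\prod_{p,q\in V}[0,d(p,q)]$. This is the horofunction compactification of $V$. It is compact and metrizable. We denote the coordinates of $z\in Z$ by $(z|q)_p$, and let $\Gamma$ act on $Z$ by the rule $(\gamma z|\gamma q)_{\gamma p}=(z|q)_p$. The following relations hold for $z\in V$, hence by continuity for all $z\in Z$:
\begin{align}
(z|q)_p+(z|p)_q&=d(p,q),\label{eq:sum}\\
|(z|q)_p-(z|q)_o|&\le d(o,p),\label{eq:base}\\
(q|q')_o&\ge\min\{(z|q)_o,(z|q')_o\}-\delta,\label{eq:hyp1}\\
(z|q')_o&\ge\min\{(z|q)_o,(q|q')_o\}-\delta.\label{eq:hyp2}
\end{align}

Say that a sequence $(q_k)$ in $V$ \emph{follows} $z$ if $(z|q_k)_o\to\infty$. Suppose that such sequences exist. By \eqref{eq:hyp1} they all converge to the same point of $\partial X$, and by \eqref{eq:hyp2} every sequence in $V$ converging to that point follows $z$.

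For $\xi\in\partial X$, let $Z_\xi$ be the set of $z$ that are followed by a sequence converging to $\xi$. These sets are pairwise disjoint, and $\gamma Z_\xi=Z_{\gamma\xi}$ by \eqref{eq:base}. They need not cover $Z$. Write $z\sim z'$ if $z$ and $z'$ lie in a common $Z_\xi$. This happens exactly when one sequence follows both, that is,
\begin{equation}\label{eq:sim}
z\sim z'\quad\Longleftrightarrow\quad\sup_{q\in V}\ \min\{(z|q)_o,(z'|q)_o\}=\infty .
\end{equation}
In particular $\sim$ is a Borel relation. The Borel set $[z]=\{z'\mid z'\sim z\}$ equals $Z_\xi$ if $z\in Z_\xi$, and is empty if $z$ lies in no $Z_\xi$.

\subsection{Triples}

Let $T\subset Z^3$ be the $\Gamma$-invariant set of triples $(z_1,z_2,z_3)$ with $z_j\not\sim z_k$ for all $j\ne k$. For $R\in\bbN$, let $T_R$ be the closed set of triples such that, for every $q\in V$, at most one index $j$ satisfies $(z_j|q)_o>R$. One may think of $T_R$ as the triples centered near $o$. By \eqref{eq:sim}, $T$ is the increasing union of the sets $T_R$.

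\begin{lemma}\label{L:center}
If $T_R\cap\gamma T_R\ne\varnothing$, then $\ell(\gamma)\le2R$.
\end{lemma}

\begin{proof}
Take a triple in the intersection and put $p=\gamma o$. At most one index has $(z_j|p)_o>R$, and at most one has $(z_j|o)_p>R$. For a remaining index, \eqref{eq:sum} gives $d(o,p)\le2R$.
\end{proof}

\begin{lemma}\label{L:two}
If $\nu\in\Prob(Z)$ and $\nu^3(T)=0$, then $\nu(Z_\xi\cup Z_\eta)=1$ for some $\xi,\eta\in\partial X$, possibly equal.
\end{lemma}

\begin{proof}
If $z_1\sim z_2$ for $\nu^2$-almost every pair, then by Fubini some $[z_1]$ has full measure. Otherwise Fubini gives a pair $z_1\not\sim z_2$ such that $(z_1,z_2,z)\notin T$ for $\nu$-almost every $z$. Then $[z_1]\cup[z_2]$ has full measure.
\end{proof}

\subsection{Proof of Theorem~\ref{T:wall}}

Lift the map of Theorem~\ref{T:furstenberg} to $G$, and extend it by the zero measure where it is undefined. We get a Borel family $(\mu_g)_{g\in G}$ of measures on $Z$, almost all of them probability measures, such that
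\[
\mu_{\gamma gu}=\gamma\mu_g\qquad\text{for all }\gamma\in\Gamma,\ g\in G,\ u\in P.
\]
For each root $\alpha$, put $r_\alpha=\exp(Y_\alpha/6)$ and
\[
\nu_{\alpha,g}=\frac14\sum_{k=0}^3\mu_{gr_\alpha^k}.
\]
Since $r_\alpha$ commutes with $A_\alpha\subset P$, we have $\nu_{\alpha,\gamma ga}=\gamma\nu_{\alpha,g}$ for $\gamma\in\Gamma$ and $a\in A_\alpha$.

\begin{claim}\label{C:triples}
For some root $\alpha$, the set $\{g\in G\mid\nu_{\alpha,g}^3(T)>0\}$ has positive measure.
\end{claim}

\begin{proof}
Suppose not. Let
\[
S(g)=\{\xi\in\partial X\mid\mu_g(Z_\xi)>0\},
\]
so that $S(\gamma gu)=\gamma S(g)$ for $\gamma\in\Gamma$ and $u\in P$. The condition $S(g)=S(g')$ is Borel in $(g,g')$. Indeed, $(g,z)\mapsto\mu_g([z])$ is a Borel function, and $S(g)\subset S(g')$ exactly when the set $\{z\mid\mu_g([z])>0=\mu_{g'}([z])\}$ is $\mu_g$-null. Consider the subgroup
\[
Q=\{s\in G\mid S(gs)=S(g)\text{ for almost every }g\},
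\]
which contains $P$.

Fix a root $\alpha$ and write $r=r_\alpha$. By Lemma~\ref{L:two}, for almost every $g$ the four sets $S(g),S(gr),S(gr^2),S(gr^3)$ are non-empty subsets of one set $\{\xi,\eta\}$. Two of them must coincide. Hence, for some $0\le j<k\le3$, the set $\{g\mid S(gr^j)=S(gr^k)\}$ has positive measure. This set is invariant under $\Gamma$ on the left and $A_\alpha$ on the right, so it is conull by Moore's theorem. Thus $r^{k-j}\in Q$. As $k-j$ divides $6$, we get $w_\alpha=r^6\in Q$.

By (L3), $Q=G$. By Fubini, $S$ is then almost everywhere equal to a single set, which has one or two elements. Since $S(\gamma g)=\gamma S(g)$, this set is $\Gamma$-invariant, contrary to the hypothesis.
\end{proof}

Take $\alpha$ as in Claim~\ref{C:triples} and write $\nu_g=\nu_{\alpha,g}$. Since $T_R$ increases to $T$, the Borel set
\[
E=\big\{g\in G\ \big|\ \nu_g^3(T_R)>\tfrac12\,\nu_g^3(T)\big\}
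\]
has positive measure for some $R$. It satisfies $EA_\alpha=E$. If $g$ and $\gamma g$ both lie in $E$, then $T_R$ and $\gamma T_R$ each carry more than half of the $\nu_{\gamma g}^3$-mass of $T$. So they meet, and $\ell(\gamma)\le2R$ by Lemma~\ref{L:center}. Thus $E$ has bounded returns. \qed

\section{Classification of the actions}\label{sec:classification}

\subsection{Coarse minimality and equivalence}

We recall the two definitions from \cite{BCFS}. A subset of $X$ is \emph{coarsely dense} if every point of $X$ lies within a fixed distance of it. The \emph{limit set} of $\Gamma$ consists of the limits in $\partial X$ of sequences in $\Gamma o$.

\begin{definition}\label{def:minimal}
An action on a hyperbolic space $X$ is \emph{coarsely minimal} if three conditions hold: $X$ is unbounded, the limit set is not a singleton, and all non-empty invariant quasi-convex subsets are coarsely dense.
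\end{definition}

\begin{definition}\label{def:equivalent}
Let $\bdd_C(Y)$ be the space of non-empty closed subsets of $Y$ of diameter at most $C$, with the Hausdorff metric. An action on $Y'$ is \emph{equivalent} to an action on $Y$ if, for some $C$, there is an equivariant quasi-isometry $Y'\to\bdd_C(Y)$.
\end{definition}

Below we use the Morse lemma \cite[Theorem~III.H.1.7]{BH}: in a hyperbolic space, a quasi-geodesic segment is at uniformly bounded Hausdorff distance from any geodesic with the same endpoints.

\subsection{Proof of Theorem~\ref{T:orbit}}

A finite-index subgroup of $\Gamma$ is again an irreducible lattice with an action of general type, and the conclusion passes from it to $\Gamma$ by the triangle inequality. So we may assume that $G$ is connected. The conclusion also does not depend on the choice of $x_i$. Since $\ell$ is unbounded, Theorems~\ref{T:wall} and~\ref{T:upper} give $i\le n$ and $L$ such that
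\begin{equation}\label{eq:upper}
\ell(\gamma)\le L\big(\ell_i(\gamma)+1\big)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
As $G_i$ has rank one, we have $N\ge2$, and so $\pr_i(\Gamma)$ is dense in $G_i$.

Let $\gamma_0\in\Gamma$ be loxodromic on $X$, which means that $\tau=\lim\ell(\gamma_0^k)/k$ is positive. By \eqref{eq:upper}, $\tau_i=\lim\ell_i(\gamma_0^k)/k$ is positive too. The orbits of $\gamma_0$ in $X$ and $X_i$ are therefore quasi-geodesics. By the Morse lemma, $\ell(\gamma_0^k)$ and $\ell_i(\gamma_0^k)$ are additive in $k\ge0$ up to a bounded error. Hence
\[
\ell(\gamma_0^k)=k\tau+O(1),\qquad \ell_i(\gamma_0^k)=k\tau_i+O(1).
\]

Given $\gamma\in\Gamma$, let $k=\lfloor\ell_i(\gamma)/\tau_i\rfloor$. Then $\ell_i(\gamma_0^k)=\ell_i(\gamma)+O(1)$, where here and below the implied constants do not depend on $\gamma$. In rank one, $K$ is transitive on the geodesic rays issuing from $x_i$, so some element of $K$ moves $\gamma_0^kx_i$ to within $O(1)$ of $\gamma x_i$. Approximate its image in $G_i$ by that of some $\kappa\in\Gamma$. We obtain $\gamma=\kappa\gamma_0^k\kappa'$ with $\kappa,\kappa'\in\Gamma$ and $\ell_i(\kappa),\ell_i(\kappa')=O(1)$. By \eqref{eq:upper} we also have $\ell(\kappa),\ell(\kappa')=O(1)$. Therefore
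\[
\ell(\gamma)=\ell(\gamma_0^k)+O(1)=\frac{\tau}{\tau_i}\,\ell_i(\gamma)+O(1),
\]
which is the assertion with $c=\tau/\tau_i$. \qed

\subsection{Excluding finite orbits at infinity}

We quote three results.
\begin{enumerate}
\item[(a)] An action on a hyperbolic space with unbounded orbits and no loxodromic element has exactly one limit point (Gromov; see \cite[Proposition~3.1]{CCMT}).
\item[(b)] A group acting on a hyperbolic space and fixing a boundary point has a homogeneous quasimorphism that is non-zero on every loxodromic element \cite[Proposition~3.7 and Lemma~3.8]{CCMT}.
\item[(c)] Let $H$ be a connected semisimple Lie group with finite center, no compact factors and real rank at least two. Then every quasimorphism on an irreducible lattice in $H$ is bounded \cite{BM1,BM2}.
\end{enumerate}

\begin{claim}\label{C:general}
Every coarsely minimal action of $\Gamma$ on a hyperbolic space $X$ is of general type.
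\end{claim}

\begin{proof}
A bounded orbit would be quasi-convex and not coarsely dense. So the orbits are unbounded, and (a) gives a loxodromic element. If $\Gamma$ had a finite orbit in $\partial X$, then some finite-index subgroup, contained in the identity component of $G$, would fix a boundary point. It would contain a loxodromic element, so (b) would contradict (c).
\end{proof}

\subsection{Conclusion}

We now prove Theorem~\ref{T:main}. Let the action on $X$ be coarsely minimal. By Claim~\ref{C:general} and Theorem~\ref{T:orbit}, there are $i\le n$ and $c>0$ with
\begin{equation}\label{eq:rough}
d(\gamma o,\gamma'o)=c\cdot d_i(\gamma x_i,\gamma'x_i)+O(1)\qquad\text{for all }\gamma,\gamma'\in\Gamma .
\end{equation}
By irreducibility, $\Gamma x_i$ is dense in $X_i$. So \eqref{eq:rough} yields a quasi-isometric embedding $X_i\to X$ whose image is at finite Hausdorff distance from $\Gamma o$. By the Morse lemma $\Gamma o$ is quasi-convex, and by coarse minimality it is coarsely dense. Choose $\rho>0$ such that every point of $X$ is at distance less than $\rho$ from $\Gamma o$. By \eqref{eq:rough}, the equivariant maps
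\[
x\mapsto\overline{\{\gamma o\mid d_i(x,\gamma x_i)\le\rho\}}
\qquad\text{and}\qquad
y\mapsto\overline{\{\gamma x_i\mid d(y,\gamma o)\le\rho\}}
\]
are quasi-isometries $X_i\to\bdd_C(X)$ and $X\to\bdd_C(X_i)$ for $C$ large enough. Hence the two actions are equivalent. \qed

\begin{thebibliography}{CCMT}

\bibitem[ABO]{ABO}
C.~Abbott, S.~Balasubramanya and D.~Osin, \emph{Hyperbolic structures on groups}, Algebr. Geom. Topol. \textbf{19} (2019), 1747--1835.

\bibitem[Ad]{Adams}
S.~Adams, \emph{Reduction of cocycles with hyperbolic targets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 1111--1145.

\bibitem[BCFS]{BCFS}
U.~Bader, P.-E.~Caprace, A.~Furman and A.~Sisto, \emph{Hyperbolic actions of higher-rank lattices come from rank-one factors}, Ergodic Theory Dynam. Systems (2025); arXiv:2206.06431.

\bibitem[BF]{BF}
U.~Bader and A.~Furman, \emph{Boundaries, rigidity of representations, and Lyapunov exponents}, Proceedings of the ICM (Seoul, 2014), Vol.~III, 71--96.

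\bibitem[BG]{BG}
U.~Bader and T.~Gelander, \emph{Equicontinuous actions of semisimple groups}, Groups Geom. Dyn. \textbf{11} (2017), 1003--1039.

\bibitem[BH]{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BM1]{BM1}
M.~Burger and N.~Monod, \emph{Bounded cohomology of lattices in higher rank Lie groups}, J. Eur. Math. Soc. \textbf{1} (1999), 199--235.

\bibitem[BM2]{BM2}
M.~Burger and N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002), 219--280.

\bibitem[CCMT]{CCMT}
P.-E.~Caprace, Y.~Cornulier, N.~Monod and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2903--2947.

\bibitem[De]{Derimay}
A.~Derimay, \emph{Poisson boundaries of building lattices and rigidity with hyperbolic-like targets}, arXiv:2505.02855.

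\bibitem[GHL]{GHL}
V.~Guirardel, C.~Horbez and J.~L\'ecureux, \emph{Cocycle superrigidity from higher rank lattices to $\mathrm{Out}(F_N)$}, arXiv:2005.07477.

\bibitem[Ha]{Haettel}
T.~Haettel, \emph{Hyperbolic rigidity of higher rank lattices}, with an appendix by V.~Guirardel and C.~Horbez, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), no.~2; arXiv:1607.02004.

\bibitem[Kn]{Knapp}
A.~W.~Knapp, \emph{Lie groups beyond an introduction}, second edition, Progr. Math. 140, Birkh\"auser, 2002.

\bibitem[MT]{MT}
J.~Maher and G.~Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018), 187--239.

\bibitem[Mar]{Margulis-amalgam}
G.~A.~Margulis, \emph{On the decomposition of discrete subgroups into amalgams}, Selecta Math. Soviet. \textbf{1} (1981), 197--213.

\bibitem[Mau]{Mautner}
F.~I.~Mautner, \emph{Geodesic flows on symmetric Riemann spaces}, Ann. of Math. (2) \textbf{65} (1957), 416--431.

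\bibitem[Zi]{Zimmer}
R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Monogr. Math. 81, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
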